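# The An–Yang equation and d'Alembert's long equation on arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Yang solved the equation $f_1(xy)+f_2(yx)+f_3(xy^{-1})+f_4(y^{-1}x)=f_5(x)f_6(y)$ for square-integrable functions on compact groups. We remove compactness and all regularity assumptions. Modulo homogeneous solutions, we solve the equation on every group without a subgroup of index two, and on every group when $f_5$ or $f_6$ is even or both are bounded. We also prove that d'Alembert's long and short equations have the same solutions on every group, which answers a question of Davison.

## 1. Results

Let $G$ be a group. We study complex functions satisfying
$$f_1(xy)+f_2(yx)+f_3(xy^{-1})+f_4(y^{-1}x)=f_5(x)f_6(y).\tag{E}$$
A solution is *homogeneous* if the right side is zero. Two special cases are d'Alembert's equation and d'Alembert's long equation:
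$$f(xy)+f(xy^{-1})=2f(x)f(y),\tag{D}$$
$$f(xy)+f(yx)+f(xy^{-1})+f(y^{-1}x)=4f(x)f(y).\tag{L}$$

### Previous work

An and Yang [1] proved that every $L^2$-solution of (E) on a compact group is the sum of a homogeneous solution and the pullback of an explicit solution on $U(1)$, $O(2)$, $SU(2)$ or $O(3)$. Their proof uses the Peter–Weyl theorem.

On arbitrary groups, Davison [4] proved that the nonzero solutions of (D), called *d'Alembert functions*, are the functions $\frac12\operatorname{tr}\rho$ with $\rho:G\to SL_2(\mathbb C)$ a homomorphism. Wilson's equation $f(xy)+f(xy^{-1})=2f(x)g(y)$ has also been studied on arbitrary groups. In particular, Ebanks and Stetkær [5, 8] showed that $g$ satisfies (D) when $f\ne0$.

Davison [3] raised the problem of solving (L) in general. It is known that (L) implies (D) on step 2 nilpotent groups [7] and on compact groups [1, 10]. I know of no earlier solution of (L), or treatment of (E), on general groups.

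### New results

**Theorem A.** *On every group, (L) and (D) have the same solutions. Thus the nonzero solutions of (L) are the functions $\frac12\operatorname{tr}\rho$, where $\rho:G\to SL_2(\mathbb C)$ is a homomorphism.*

Put $f^*(x)=f(x^{-1})$, and let $f^\pm=(f\pm f^*)/2$ be the even and odd parts of $f$. Call a pair $(g,h)$ *admissible* if it occurs as $(f_5,f_6)$ in a solution of (E). The pair determines that solution up to a homogeneous one.

By Proposition 1 below, $(f_5,f_6)$ is admissible if and only if all four pairs $(f_5^\epsilon,f_6^\delta)$, $\epsilon,\delta=\pm$, are admissible, and the order within a pair is immaterial. So it suffices to treat the three cases of the next theorem.

A *sign character* is a homomorphism $G\to\{\pm1\}$. A *coefficient* of a representation is a linear combination of its matrix coefficients. We write $G^2$ for the subgroup generated by squares, so $G=G^2$ means that $G$ has no subgroup of index two.

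A *quadratic algebra* is a unital associative complex algebra $Q$ with a linear involution $*$ whose fixed elements are the scalars. An example is $M_2(\mathbb C)$ with the adjugate. We put $\tau(q)=(q+q^*)/2\in\mathbb C$ and $Q^1=\{q:qq^*=1\}$.

**Theorem B.** *Let $G$ be any group and let $g,h:G\to\mathbb C$ be nonzero.*

**(1)** *If $g,h$ are even, the pair is admissible if and only if both are multiples of one d'Alembert function.*

**(2)** *If $g$ is odd and $h$ is even, the pair is admissible if and only if, after rescaling $h$, one of the following holds.*

- **(a)** *$h$ is a d'Alembert function, and $g$ is the odd part of a coefficient of a $G$-module $V$ having a submodule $V_0$ such that $x^2=1$ on $V_0$ and $x+x^{-1}=2h(x)$ on $V/V_0$, for all $x\in G$.*
- **(b)** *$h$ is a sign character and $g=g_1+h\cdot(\lambda\circ\nu)$. Here $g_1$ is as in (a), possibly zero; $\mathfrak n$ is a complex metabelian Lie algebra, nilpotent of class at most $4$; $\nu:G\to\mathfrak n$ is a homomorphism for the Baker–Campbell–Hausdorff product; and $\lambda$ is a linear functional on $\mathfrak n$.*
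- **(c)** *$g,h$ are coefficients of one representation $G\to O_2(\mathbb C)$.*
- **(d)** *There is a representation $\begin{pmatrix}\alpha&b\\0&\alpha'\end{pmatrix}$ of $G$, with sign characters $\alpha,\alpha'$, such that $g=b^-$ and $h\in\operatorname{span}\{\alpha,\alpha',b^+\}$.*

**(3)** *If $g,h$ are odd, the pair is admissible in each of the following cases.*

- **(e)** *$g,h$ are coefficients of one representation $G\to O_3(\mathbb C)$.*
- **(f)** *$g(x)h(y)=g(y)h(x)$ whenever $xy=yx$, and*
$$g=(\tau\lambda)\circ\rho,\qquad h=(\tau\mu)\circ\rho .$$
*Here $Q$ is a quadratic algebra, $\rho:G\to Q^1/\{\pm1\}$ is a homomorphism, and $\lambda,\mu$ are linear functionals on $Q$ vanishing at $1$ such that $\lambda\wedge\mu$ is a $2$-cocycle of the Lie algebra $\ker\tau$.*

*If $G=G^2$, there are no other admissible odd pairs. For arbitrary $G$, an admissible odd pair not of type (e) factors through the solvable group $G/H_5$, where $H_5$ is the fifth term of the lower central series of $H=G^2\cap\ker\sigma$, for some homomorphism $\sigma:G\to O_2(\mathbb C)$.*

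The proofs construct $f_1,\dots,f_4$ for every listed pair. The classification is complete, for example, on all connected Lie groups and all perfect groups. The one case left without a parametrization is that of the solvable odd pairs in (3) when $G\neq G^2$. Homogeneous solutions are described only as the annihilators in Proposition 1.

**Corollary C.** *On any group, a solution of (E) with $f_5,f_6$ bounded is the sum of a homogeneous solution and the pullback of one of An and Yang's solutions on $U(1)$, $O(2)$, $SU(2)$ or $O(3)$. Nothing is assumed about $f_1,\dots,f_4$.*

Without boundedness, it is not enough to complexify those four groups.

- On $\mathbb R^2\rtimes SL_2(\mathbb R)$, the pair $g(v,M)=\lambda(v+M^{-1}v)$, $h(v,M)=\operatorname{tr}M$, with $\lambda$ linear, has type (a): take for $V$ the dual of the affine representation. Yet every homomorphism from this perfect group to $SL_2(\mathbb C)$ or $O_3(\mathbb C)$ kills $\mathbb R^2$, since noncentral abelian subgroups of the targets have solvable normalizers.
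- On the fundamental group of a closed orientable surface of genus at least $2$, any two additive functions form an admissible pair. Use (f) with $Q=\mathbb C\oplus\mathbb C^2$ and zero product on $\mathbb C^2$; commuting elements lie in a common cyclic subgroup. On $\mathbb Z^2$ the two functions must be proportional.

## 2. Reduction and three lemmas

Let $A=\mathbb CG$, with the linear involution $x^*=x^{-1}$. Extend functions on $G$ linearly to $A$. Let $S=A_+$ and $K=A_-$ be the spaces of symmetric and skew elements. They are spanned by the elements $s_x=(x+x^{-1})/2$ and $k_x=(x-x^{-1})/2$, and $s_x^2=1+k_x^2$. Even functions kill $K$ and odd functions kill $S$. Write
$$a\circ b=ab+ba,\qquad [a,b]=ab-ba,\qquad D_au=au+ua^*.$$
Products of subspaces denote linear spans. The letters $k,l,m$ denote skew elements.

**Proposition 1.** *For $\epsilon,\delta=\pm1$ put $F_{\epsilon\delta}=f_1+\epsilon\delta f_2^*+\delta f_3+\epsilon f_4^*$. Then (E) is equivalent to the four equations*
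$$F_{\epsilon\delta}(uv)=f_5^\epsilon(u)f_6^\delta(v)\qquad(u\in A_\epsilon,\ v\in A_\delta).$$
*The substitution is invertible:*
$$f_1=\tfrac14\sum F_{\epsilon\delta},\quad f_2=\tfrac14\sum\epsilon\delta F^*_{\epsilon\delta},\quad f_3=\tfrac14\sum\delta F_{\epsilon\delta},\quad f_4=\tfrac14\sum\epsilon F^*_{\epsilon\delta}.$$
*In particular, homogeneous solutions correspond to arbitrary choices of $F_{\epsilon\delta}$ annihilating $A_\epsilon A_\delta$.*

*Proof.* Extend (E) bilinearly, and use $v^*=\delta v$ and $vu=\epsilon\delta(uv)^*$. ∎

So a pair $(g,h)$ of parities $(\epsilon,\delta)$ is admissible exactly when it has a *potential*: a function $F$ with $F(uv)=g(u)h(v)$ on $A_\epsilon\times A_\delta$. In that case $\epsilon\delta F^*$ is a potential of $(h,g)$.

The next lemma is a standard device from Herstein's theory [6]. It holds in any complex algebra with involution. Call a subspace *stable* if every $D_a$ preserves it.

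**Lemma 2.** *If $N\subset A_\epsilon$ is stable, then $NA=AN$ is a $*$-ideal whose intersection with $A_\epsilon$ is $N$.*

*Proof.* For $n\in N$ we have $an+na^*\in N$, and the $A_\epsilon$-component of $an$ is $\frac12D_an$. ∎

In particular $I=KA=AK$ is an ideal, and $A/I=\mathbb C[G/G^2]$. In quotient algebras we keep the names of elements and subspaces.

**Lemma 3.** *Let $g,h\neq0$ have the same parity $\epsilon$, and let $F$ be a potential. There is a bilinear form $\beta$ on $A_\epsilon$ such that*
$$g(uvu)=\beta(u,v)g(u),\qquad h(vuv)=\beta(u,v)h(v),$$
$$\beta(D_au,v)=\beta(u,D_{a^*}v)\qquad(a\in A).$$

*Proof.* We work in the integral domain of functions on $A_\epsilon\times A_\epsilon$ that are polynomial on every finite-dimensional subspace. Put $P_n=g((uv)^nu)$. Factoring $(uv)^{n+2}$ in two ways and applying $F$ gives
$$P_{n+1}\,h(v)=P_n\,h(vuv).$$
The case $n=0$ shows that $g(uvu)=0$ whenever $g(u)=0$. Hence $g(uvu)=g(u)\beta(u,v)$ for a unique bilinear $\beta$. It follows that $h(vuv)=\beta(u,v)h(v)$ and $P_n=P_0\beta^n$.

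Let $\partial_a$ be differentiation along the vector field $(u,v)\mapsto(D_au,-D_{a^*}v)$. Then $\partial_a(uv)=[a,uv]$, so
$$\partial_a\big((uv)^nu\big)=D_a\big((uv)^nu\big).$$
Now $D_{a^j}=L^j+R^j$, where $L$ and $R$ are the commuting operators of left multiplication by $a$ and right multiplication by $a^*$. Therefore $D_a^3-3D_aD_{a^2}+2D_{a^3}=0$, and so
$$(\partial_a^3-3\partial_a\partial_{a^2}+2\partial_{a^3})(P_0\beta^n)=0\qquad(n\ge0).$$
At a point where $\beta\ne0$, divide by $\beta^n$. By Leibniz's rule the result is a polynomial in $n$ whose $n^3$-coefficient is $P_0(\partial_a\beta/\beta)^3$. Thus $P_0\,\beta\,\partial_a\beta=0$ identically, and hence $\partial_a\beta=0$. ∎

The third lemma is a degree-one case of Burghelea's description of the cyclic homology of group rings [2].

**Lemma 4.** *Let $\omega:G\times G\to\mathbb C$ be antisymmetric, vanish on commuting pairs, and satisfy*
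$$\omega(xy,z)+\omega(yz,x)+\omega(zx,y)=0.\tag{2.1}$$
*Then $\omega(x,y)=\phi(xy)-\phi(yx)$ for some function $\phi$.*

*Proof.* Put $c(a,x)=\omega(a,xa^{-1})$ for $a,x\in G$. By (2.1), $c(ab,x)=c(a,bxb^{-1})+c(b,x)$. Also $c(a,x)=0$ if $a$ centralizes $x$. Choose a representative $x_0$ of each conjugacy class. Then $\phi(ax_0a^{-1})=c(a,x_0)$ is well defined, and $\phi(axa^{-1})-\phi(x)=c(a,x)$ for all $a,x$. Hence $\phi(xy)-\phi(yx)=c(x,yx)=\omega(x,y)$. ∎

## 3. Proofs of Theorems A and B(1)

**Lemma 5.** *If $h\ne0$ is even and $h(s^2)=h(s)^2$ on $S$, then $h$ is a d'Alembert function.*

*Proof.* For $u,v\in S$, polarization gives $h(uv)=\frac12h(u\circ v)=h(u)h(v)$. In particular $h(1)=1$. Apply Lemma 3 with $F=g=h$. Since $2uvu=u\circ(u\circ v)-u^2\circ v$, we have $\beta(u,v)=h(u)h(v)$.

Taking $a=k$ and $v=1$ in Lemma 3 gives $h([k,u])=0$. So $h(ku)=\frac12h([k,u])=0$. Thus $h(as)=h(a)h(s)$ for all $a\in A$ and $s\in S$, which is (D). ∎

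*Proof of Theorem A.* Let $f\ne0$ solve (L) or (D). Setting $y=1$ and then $x=1$ shows that $f(1)=1$ and that $f$ is even. Equation (L) then says $f(a\circ s)=2f(a)f(s)$, so Lemma 5 gives (D). Conversely, (D) says $f(as)=f(a)f(s)$. Then also $f(sa)=f(a^*s)=f(a)f(s)$, which gives (L). ∎

The same proof works on any monoid with an involutive anti-automorphism in place of inversion.

*Proof of Theorem B(1).* A potential satisfies $F(s)=g(s)h(1)=g(1)h(s)$ and $F(s^2)=g(s)h(s)\not\equiv0$. So $g(1)h(1)\ne0$. After rescaling, $F=g=h$ on $S$, and Lemma 5 applies. Conversely, a d'Alembert function $h$ is a potential of $(h,h)$. ∎

## 4. Theorem B(2) when $h$ is a d'Alembert function

We use two identities, valid for $k,l\in K$ and $s\in S$:
$$(k\circ s)s^{n+1}-(sks)s^n=ks^{n+2},\tag{4.1}$$
$$k[l,s]-l[k,s]-[k,l]s=lsk-ksl.\tag{4.2}$$

The space $S_0=S\cap\ker h$ is stable, so $J=AS_0=S_0A$ is a $*$-ideal in $\ker h$. A potential of $(g,h)$ is a functional that equals $g$ on $K$ and kills $KS_0$.

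In case (a), $KS_0$ annihilates $V$, so the given coefficient is a potential. Conversely,
$$g(K\cap IJ)=0\quad\Longrightarrow\quad(g,h)\text{ has type (a)}.\tag{4.3}$$
Indeed, extend $g|_K$ to a functional killing $IJ$, and take $V=A/IJ$ and $V_0=J/IJ$.

### 4.1. Necessity

Let $(g,h)$ be admissible. Then $g$ kills $N=K\cap KS_0$. This space is stable, because
$$D_an=[a,n]+n(a+a^*),\qquad [a,ks]=(D_ak)s-kD_{a^*}s .$$
So $g$ and $h$ descend to $B=A/NA$. By (4.1), (4.2) and $k(k^2-h(k^2))\in N$, the following hold in $B$ for $s\in S_0$:
$$\text{(i) } sks=0,\qquad\text{(ii) } ksl=lsk,\qquad\text{(iii) } k^3=h(k^2)k.$$
Let $P\subset J$ be the ideal of $B$ generated by all idempotents in $S_0$.

**Step 1: $K\cap IJ\cap P=0$ in $B$.** Let $p\in S_0$ be an idempotent and put $e=1-p$. For $u,v\in eBp$, apply (ii) with $k=u-u^*$, $l=v-v^*$ and $s=p$. This gives $uv^*=vu^*$, so
$$eBpBe\subset S_0.\tag{4.4}$$
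Since $J=BS_0$, it follows that $eJe\subset eBe\cdot eS_0e$.

For $s\in eS_0e$, polarizing (i) gives $pks=-skp$, that is, $u^*s=su$. The two sides lie in $pBe$ and $eBp$ respectively, so both vanish. Hence $pBeJe=0$. Also $pKp=0$ by (i), and $IJ=KJ$. Therefore $pIJe=0$.

Now let $w\in K\cap IJ$. Then $pwp=pwe=0$, and applying $*$ gives $ewp=0$. So $w=ewe$.

If also $w\in P$, write $w=w_1+\dots+w_n$ with $w_i\in K\cap Bp_iB$ and idempotents $p_i\in S_0$. Multiplication on both sides by $1-p_1$ fixes $w$ and preserves each $K\cap Bp_iB$. It kills $w_1$, by (4.4). Induction on $n$ gives $w=0$.

**Step 2: the case $h(k_0^2)=1$ for some $k_0\in K$.** By (iii), $1-k_0^2$ is an idempotent in $S_0$. Work in $B/P$, where $k_0^2=1$.

Linearizing (iii) at $k_0$ in a direction $j\in K\cap J$ gives $2j+k_0jk_0=j$. So $j$ anticommutes with $k_0$. For $s\in S_0$, the element $k_0\circ s\in K\cap J$ also commutes with $k_0$, and hence vanishes. Thus all of $J$ anticommutes with $k_0$, which forces $J^2=0$.

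If $h(k_0\circ l)=0$ and $s\in S_0$, then
$$k_0ls=-lk_0s+(k_0\circ l)s=lsk_0,$$
so $ls=0$. Therefore $J=S_0+k_0S_0$, and this space consists of symmetric elements.

Back in $B$, this says that $K\cap J\subset P$. Step 1 and (4.3) give type (a).

**Step 3: the case $h(k^2)=0$ for all $k$.** Now $h$ kills $KK$, $KS$ and $SK$, so it is a sign character. Using the $*$-automorphism $x\mapsto h(x)x$ of $A$, we may assume $h=1$ on $G$. Let $\Delta=\ker h$ be the augmentation ideal.

Let $\gamma$ be any odd functional on $B$. By (ii), $\gamma(KS_0K)=0$. For $s\in S_0$, this shows that $\gamma(kslm)=\gamma(klsm)$ and that this form is symmetric in $k,l,m$. Linearizing $k^3=0$ in the direction $k\circ s$ gives $k^2sk+ksk^2=0$. Hence the form vanishes.

Since $K\circ K\subset S_0$, it follows that $\gamma(k_1\cdots k_5)$ is alternating in $k_2,k_3,k_4$. So it equals
$$\tfrac12\gamma\big(k_1(k_2k_3k_4-k_4k_3k_2)k_5\big)\in\gamma(KS_0K)=0.$$
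If $n\ge5$ and $\gamma(K^n)=0$, then $\gamma(k_1\cdots k_{n+1})$ is symmetric in its arguments, and vanishes because $k^{n+1}=0$. Thus $K^n\subset S$ in $B$ for all $n\ge5$.

For $x\in G$, the symmetric element $\zeta=s_x(1-k_x^2/2)$ satisfies $\zeta^2=1$ and $h(\zeta)=1$. So $(1-\zeta)/2\in P$, and $x-1\equiv k_x+k_x^2/2\pmod P$. Therefore $\Delta^5\subset P+S$, and so $K\cap\Delta^5\subset P$.

Return to $A$. By Step 1, $g$ kills the intersection of $K\cap IJ$ and $K\cap\Delta^5$. Hence $g=g_1+g_2$ with $g_1,g_2$ odd, $g_1(K\cap IJ)=0$ and $g_2(\Delta^5)=0$. By (4.3), $g_1$ has type (a). So $(g_2,1)$ is admissible, and (iii) and (ii) give $g_2(k^3)=g_2(kl^2m)=0$.

Let $\Sigma(a,b,c)$ be the sum of the six products of $a,b,c$. In every associative algebra,
$$\begin{aligned}3(XY^2Z-ZY^2X)={}&[[X,Y],[Y,Z]]+\Sigma([X,Y],Y,Z)\\&+\Sigma(X,Y,[Y,Z])+\tfrac12\Sigma([X,Z],Y,Y).\end{aligned}\tag{4.5}$$
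Both sides change sign under reversal of words, so it suffices to compare the words $Y^iXY^jZY^r$. Encoding these as $u^iv^jw^r$, the identity becomes
$$3v^2=(v-u)(v-w)+(2v-u-w)(u+v+w)+u^2+uw+w^2,$$
which is true.

Let $\mathfrak g$ be the image of $K$ in $A/\Delta^5$. It is a nilpotent Lie algebra of class at most $4$. By (4.5), the form $g_2([[X,Y],[Y',Z]])$ on $\mathfrak g$ is alternating in $Y,Y'$, and hence in all four arguments. It also changes sign under the even permutation that swaps the two pairs. So it vanishes, and $g_2$ induces a functional $\lambda$ on $\mathfrak n=\mathfrak g/\mathfrak g''$.

For $x\in G$ we have $X=\log x\in\mathfrak g$, and $g_2(x)=g_2(X+X^3/6)=\lambda(X)$. This is type (b), with $\nu=\log$.

### 4.2. Sufficiency of (b)

We may take $h=1$ and $g=\lambda\circ\nu$. Let $U$ be the enveloping algebra of $\mathfrak n$, with augmentation ideal $U_+$ and involution $X^*=-X$ on $\mathfrak n$. By the Poincaré–Birkhoff–Witt theorem,
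$$U=\bigoplus_{j\ge0}\operatorname{span}\{X^j:X\in\mathfrak n\}.$$
Extend $\lambda$ by zero on the summands with $j\ne1$. The extension is odd. It kills $U_+^5$, since projection onto $\mathfrak n$ takes a product of $n$ elements of $\mathfrak n$ to a Lie polynomial of degree $n$ in them.

The function $g$ is the pullback of $\lambda$ under $x\mapsto\exp\nu(x)\in U/U_+^5$. Modulo $U_+^3$, this map sends $k_x$ to $\nu(x)$ and $s_x-1$ to $\nu(x)^2/2$. With (4.5), this gives
$$g(\Delta^5)=0,\qquad g(k^3)=0,\qquad g(KS_0K)=0.$$

Define an antisymmetric form on $A=\mathbb C\oplus K\oplus S_0$ by
$$\omega(c+k+s,\ c'+l+s')=g(l\circ s)-g(k\circ s').$$
It vanishes on commuting $x,y\in G$. Indeed, $k_x(s_y-1)$ then maps to a polynomial without linear terms in the commuting elements $\nu(x),\nu(y)$.

Identity (2.1) is clear if one argument is $1$. If all arguments lie in $K\cup S_0$ and at least two lie in $S_0\subset\Delta^2$, it follows from $g(\Delta^5)=0$. For the triples $(k,l,m)$ and $(k,l,s)$, its left side equals $g(\Sigma(k,l,m))=0$ and $g(lsk-ksl)=0$ respectively.

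Take $\phi$ from Lemma 4. Then $F=g+\phi^+$ equals $g$ on $K$, and for $s\in S_0$,
$$F(ks)=\tfrac12g(k\circ s)+\tfrac12\phi([k,s])=0.$$
So $F$ is a potential.

## 5. The rest of Theorem B(2)

### 5.1. Sufficiency of (c) and (d)

In (c), write $g=\gamma\circ\sigma$ and $h=\eta\circ\sigma$, where $\sigma:G\to O_2(\mathbb C)$ and $\gamma,\eta$ are linear. Let $j$ span the skew $2\times2$ matrices. Then $F(a)=\gamma(j)\eta(j^{-1}\sigma(a))$ is a potential.

In (d), we have $b(xy)=\alpha(x)b(y)+b(x)\alpha'(y)$ and $b^*=-\alpha\alpha'b$. So $b$ and $-b^*$ are potentials of $(g,\alpha')$ and $(g,\alpha)$. The function $\psi=-\frac12\alpha b^2$ on $G$ is even and satisfies
$$\psi(xy)=\alpha(x)\psi(y)+\psi(x)\alpha(y)+b(x)b^*(y).$$
So it is a potential of $(g,b^+)$.

### 5.2. Necessity

Let $F$ be a potential, and suppose $h$ is not a multiple of a d'Alembert function. By Lemma 5, the quadratic form $q(s)=h(1)h(s^2)-h(s)^2$ on $S$ is nonzero. By (4.1),
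$$g(k\circ s)h(s^{n+1})-g(sks)h(s^n)=g(k)h(s^{n+2}).\tag{5.1}$$
If $g(k)=0$ and $q(s)\ne0$, the cases $n=0,1$ force $g(k\circ s)=0$. Such elements $s$ span $S$. Hence there is an even functional $t$, with $t(1)=2$, such that
$$g(a\circ s)=t(s)g(a)\qquad(a\in A,\ s\in S).\tag{5.2}$$
In particular $g(ks)=\frac12g(k)t(s)$.

Put $h_0=h-\frac12h(1)t$. Then $h_0(1)=0$, and $(g,h_0)$ has the potential $F-h(1)g$. Apply (5.1) with $n=0$ to this pair, and apply its potential to $k\cdot k^2=k^3\cdot1$. After polarization we obtain
$$h_0(s\circ s')=t(s)h_0(s')+t(s')h_0(s),\qquad h_0(KK)=0.\tag{5.3}$$

**Step 1: there is $z\in S$ with $t(z)=0$ and $t(z^2)=2$.** If $h_0=0$, this follows from $q\ne0$, since $q$ is unchanged by adding scalars to its argument.

Otherwise choose $x\in G$ with $h_0(x)\neq0$, and put $z=s_x$. Then $h_0(z^2)=h_0(1+k_x^2)=0$, so $t(z)=0$ by (5.3). Moreover
$$t(z^2)h_0(z)=2h_0(z^3)=2h_0(z+k_x\cdot k_xz)=2h_0(z).$$

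**Step 2: $g$ kills the ideal generated by $c=z^2-1$.** By (5.2), $g(az)=-g(za)$ for all $a$, so $g(ac)=g(ca)$. Since $t(c)=0$, also $g(ac)=-g(ca)$. Thus $g(Ac)=g(cA)=0$.

Applying $g$ to $(ac-ca^*)s$ and $(ac+ca^*)k$ now gives $g(acs)=0$ and $g(ack)=t(ac)g(k)$. So $g(acb)=t(ac)g(b)$ for all $a,b\in A$. Since $g$ is odd, this also equals $t(b^*c)g(a)$. Hence $t(ac)=\kappa g(a)$ for a constant $\kappa$, and $\kappa g(a)g(b)=-\kappa g(b)g(a)$. So $\kappa=0$.

**Step 3: a four-dimensional quotient.** Let $\mathfrak a$ be the largest ideal in $\ker g$. It is a $*$-ideal, and $t$ kills it by (5.2). In $B=A/\mathfrak a$ we have $z^2=1$. Put $e_1=(1+z)/2$, $e_2=(1-z)/2$ and $B_{ij}=e_iBe_j$. Since $g(zaz)=-g(a)$, the functional $g$ kills $B_{11}$ and $B_{22}$.

For $i\ne j$, $a\in B_{ii}$, $u\in B_{ij}$ and $b\in B_{jj}$, we have
$$g(au)=t(a)g(u),\qquad g(ub)=g(u)t(b).$$
For symmetric $a$ the first formula is (5.2). For skew $a$ it follows from $g(au)=g(a(u+u^*))=\frac12g(a)t(u+u^*)=0$. The second formula follows by applying $*$.

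Consequently $B_{ii}\cap\ker t$ generates an ideal in $\ker g$. So $B_{ii}=\mathbb Ce_i$, and $t(e_i)=1$.

Choose $u\in B_{12}$ with $g(u)=1$. If $u'\in B_{12}\cap\ker g$ and $v\in B_{21}$, then $t(vu')=g(uvu')=t(uv)g(u')=0$. So $vu'=0$, and similarly $u'v=0$. Then $\mathbb Cu'$ is an ideal in $\ker g$, so $u'=0$.

Thus $B$ has the basis $e_1,e_2,u,u^*$. Its skew part is one-dimensional, so $g([K,K])=0$.

**Step 4: $h$ descends to $B$.** Applying the potential of $(g,h_0)$ to (4.2) gives $h_0([k,s])=0$ whenever $g(k)=0$. For $r\in S\cap\mathfrak a$, apply $h_0$ to
$$2z^2\circ r=z\circ(z\circ r)+[z,[z,r]].$$
By (5.3), the left side gives $4h_0(r)$ and the first term on the right gives $0$. The last term gives $0$ because $g([z,r])=0$. So $h_0$, and with it $h$, kills $\mathfrak a$.

If $uu^*\ne0$, then $B$ is $M_2(\mathbb C)$ with transposition, and we have (c). Otherwise $uu^*=u^*u=0$. Writing the image of $x\in G$ as
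$$\alpha(x)e_1+\alpha'(x)e_2+b(x)u+b^*(x)u^*$$
and rescaling $b$ gives (d). This proves Theorem B(2). ∎

## 6. Proof of Theorem B(3)

### 6.1. Sufficiency

Case (e) is the complex form of the $O(3)$ solution in [1]. Let $\pi:G\to O_3(\mathbb C)$ be the representation, and let $\hat p$ be the matrix of $w\mapsto p\times w$. There are $u,v\in\mathbb C^3$ such that $g(k)=p^Tu$ and $h(k)=v^Tp$ whenever $\pi(k)=\hat p$. Since $\hat p\hat q=qp^T-(p^Tq)1$, a potential is
$$F(a)=v^T\big(\pi(a)-\tfrac12\operatorname{tr}\pi(a)\big)u.$$

In case (f), put $\theta(p,q)=\lambda(p)\mu(q)-\lambda(q)\mu(p)$. In $Q$ we have $kl\equiv\frac12[k,l]$ modulo scalars. So the cocycle hypothesis gives (2.1) for $\theta$ on $Q$. Also $\tau(pq)=\tau(qp)$.

For $x,y\in G$ choose lifts $p=a+k$ and $q=b+l$ of $\rho(x)$ and $\rho(y)$, with $a,b$ scalars. Then
$$\omega(x,y)=\tau(pq)\,\theta(p,q)$$
is independent of the lifts, is antisymmetric, and satisfies (2.1).

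To see that $\omega$ vanishes on commuting pairs, suppose $xy=yx$ and $\tau(pq)\ne0$. We have $pq=\pm qp$, and the sign must be $+$. The hypothesis on commuting pairs, applied to $(xy,y)$ and $(xy,x)$, gives $b^2\theta(k,l)=a^2\theta(k,l)=0$. If $a=b=0$, then $kl$ is a scalar and $l^2=-1$, so $k\in\mathbb Cl$. In every case $\theta(k,l)=0$.

Take $\phi$ from Lemma 4, and put $\psi(x)=\lambda(p)\mu(p)$. Inverting $x$ or $y$ changes the sign of $k$ or $l$, and the skew part of $pq$ is $al+bk+\frac12[k,l]$. Extracting the terms that are odd in both $k$ and $l$ gives
$$2\phi^-(k_xk_y)=\omega(k_x,k_y)=g(x)h(y)-h(x)g(y),$$
$$\psi(k_xk_y)=g(x)h(y)+h(x)g(y).$$
So $\phi^-+\psi/2$ is a potential.

### 6.2. Structure on an arbitrary group

Let $(g,h)$ be admissible, and take $\beta$ from Lemma 3. Let $N$ be the span of the elements $klk-\beta(k,l)k$. It is stable, because applying $D_a$ to this expression is the same as applying $\partial_a$. So $g$ descends to $B=A/NA$.

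Computing $klklk$ in $B$ in two ways gives $g(k)\beta(k,l)\big(\beta(k,l)-\beta(l,k)\big)=0$. Hence $\beta$ is symmetric. It follows that $h$ and $\beta$ also descend to $B$. In $B$ we have
$$klm+mlk=\beta(k,l)m+\beta(m,l)k,\tag{6.1}$$
and consequently
$$[k,[l,m]]=\beta(k,l)m-\beta(k,m)l.\tag{6.2}$$
By Lemma 3, $\beta$ is an invariant form on the Lie algebra $K$.

**Rank at least two.** Choose orthogonal $k_1,k_2$ with $\beta(k_i,k_i)=-1$, and put $k_3=[k_1,k_2]$. By (6.2) and invariance, these form a standard basis of a copy of $\mathfrak{so}_3$, with $\beta(k_i,k_j)=-\delta_{ij}$. If $m$ is orthogonal to all three, then $[m,k_1]=[m,[k_2,k_3]]=0$, so $m=-[k_1,[k_1,m]]=0$. Thus $K\cong\mathfrak{so}_3$.

Let $M=K+K^2+\cdots$. Since $k_i^3=-k_i$, this algebra is finite-dimensional by Poincaré–Birkhoff–Witt. It is semisimple by Weyl's theorem. The only irreducible $\mathfrak{so}_3$-modules on which $k_1^3=-k_1$ are the trivial and the standard one. So $M$ is $M_3(\mathbb C)$ with transposition.

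Since $KB=BK$, the unit $e$ of $M$ is central in $B$. Then $eB=M\otimes Z$, where $Z$ is the centralizer of $M$ in $eB$ and is preserved by $*$. As $\dim K=3$, we must have $Z=\mathbb C$. The factor $(1-e)B$ consists of symmetric elements. Hence $g,h$ are coefficients of $x\mapsto ex\in O_3(\mathbb C)$, which is (e).

**Rank at most one.** The radical $R\subset K$ of $\beta$ is stable. Put $\mathfrak r=RB=BR$.

We claim that $\mathfrak r^5=0$. For elements of $R$, (6.1) gives $klm=-mlk$, and (6.2) shows that $z=[k,l]\in R$ commutes with $R$. Hence, for $m,m',m''\in R$, we have $zmm'=-zm'm$. So $2zmm'=zz'$, where $z'=[m,m']$. Also $zm''z'=-z'm''z$ gives $zz'm''=0$. Therefore $zR^3=0$.

So a product of five elements of $R$ is symmetric in its factors. It is also antisymmetric in the first and third factors, so it vanishes. This proves the claim.

Next we find $\sigma:G\to O_2(\mathbb C)$ such that
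$$\mathfrak i=\{a\in I:\sigma(a)=0\}\subset A$$
maps into $\mathfrak r$. If $\beta=0$, take $\sigma$ trivial. Otherwise choose $k_0$ with $\beta(k_0,k_0)=1$, so that $k_0^3=k_0$. Put
$$e=k_0^2,\qquad e_\pm=(e\pm k_0)/2,\qquad e_0=1-e.$$
These are idempotents, and $e_+^*=e_-$. For $r\in R$, (6.1) gives $k_0rk_0=0$ and $er+re=r$. Hence
$$K=\mathbb Ck_0\oplus R,\qquad R=\{u-u^*:u\in eBe_0\}.\tag{6.3}$$
Considering $a-a^*$ shows that $e_\pm Be_\pm=\mathbb Ce_\pm$, and that $e_0Be_0$ consists of symmetric elements.

In $B/\mathfrak r$ the skew part is $\mathbb Ck_0$. Since $k_0^3=k_0$, each $x\in G$ satisfies $xk_0x^{-1}=\pm k_0$ there, and so $e$ is central. If the sign is $+$, then $ex\in\mathbb Ce_++\mathbb Ce_-$. If $w\in G$ has sign $-$, then $w-w^{-1}\in\mathbb Ck_0$ commutes with $w$, so $w^2=1$.

Thus $e(B/\mathfrak r)$ is spanned by $e,k_0$, or by $e,k_0,ew,k_0w$. It embeds in $M_2(\mathbb C)$ with transposition, by
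$$k_0\mapsto\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad ew\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
This defines $\sigma$. Since $e_0K=0$ in $B/\mathfrak r$, the ideal $\mathfrak i$ maps into $\mathfrak r$. Therefore
$$g(\mathfrak i^5)=h(\mathfrak i^5)=0.\tag{6.4}$$
For $H=G^2\cap\ker\sigma$ we have $H\subset1+\mathfrak i$, so $H_5\subset1+\mathfrak i^5$. Hence $g,h$ factor through $G/H_5$. This group is solvable because $G/H$ is metabelian.

### 6.3. Completeness when $G=G^2$

It remains to obtain (f) when $\beta$ has rank at most one. A potential satisfies
$$F([k,l])=g(k)h(l)-g(l)h(k).$$
So the condition on commuting pairs holds, and $g\wedge h$ is a Lie $2$-cocycle on $K$. We must construct $Q$ and $\rho$.

**Rank zero.** Since $G=G^2$, the ideal $I$ is the augmentation ideal $\Delta$. By (6.4), $g$ and $h$ kill $\Delta^5$. From $\Delta=K+K\Delta$ we get $\Delta^3\subset K^3+K^4+\Delta^5$.

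By (6.1), $K^3$ consists of symmetric elements in $B$, so $g(K^3)=0$. Then $g(k_1k_2k_3k_4)$ is symmetric in its arguments, and vanishes because $k^4=0$. Thus $g(\Delta^3)=0$, and likewise $h(\Delta^3)=0$.

Let $S_0=S\cap\Delta\subset\Delta^2$. Both functions kill the ideal $AS_0\subset S_0+\Delta^3$. The quotient $Q=A/AS_0$ is a quadratic algebra, and $\tau(x)=1$ for $x\in G$. Taking $\lambda=g$ and $\mu=h$ gives (f).

**Rank one.** Keep the notation of §6.2. Since $G=G^2$, the sign $-$ does not occur. The image of $G$ in $e_0(B/\mathfrak r)$ has exponent at most two, so it is trivial. Hence, for a character $\chi$,
$$x\equiv\chi(x)e_++\chi(x)^{-1}e_-+e_0\pmod{\mathfrak r}.$$
Put $U=e_+Be_0$ and $W=e_-Be_0$.

We claim that $e\mathfrak r^2e_0=0$. Since $\mathfrak r=RB$ is nilpotent, $\mathfrak r^2$ is spanned by products of at least two elements of $U\cup W\cup U^*\cup W^*$. A nonzero such product in $eBe_0$ begins with $uv^*w$, where $u,v,w\in U\cup W$. By (6.1), $uv^*w=-wv^*u$.

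- If $u,w$ lie in different spaces, one side lies in $e_+B$ and the other in $e_-B$, so both vanish.
- If $u,v,w$ all lie in the same space, then $v^*w=0$.
- If $u,w$ lie in one space and $v$ in the other, then $uv^*\in\mathfrak r\cap e_\pm Be_\pm=0$.

This proves the claim. It follows that $b(x)=e_+xe_0$ and $c(x)=e_-xe_0$ satisfy
$$b(xy)=b(x)+\chi(x)b(y),\qquad c(xy)=c(x)+\chi(x)^{-1}c(y).$$

Let $Q=\begin{pmatrix}\mathbb C&U\\W&\mathbb C\end{pmatrix}$, with $UW=WU=0$ and the adjugate involution. It is a quadratic algebra, and
$$\rho(x)=\pm\chi(x)^{-1/2}\begin{pmatrix}\chi(x)&b(x)\\\chi(x)c(x)&1\end{pmatrix}$$
is a homomorphism $G\to Q^1/\{\pm1\}$. Define $\iota:K\to\ker\tau$ by
$$\iota\big(ak_0+(u-u^*)+(w-w^*)\big)=\begin{pmatrix}a/2&u\\w&-a/2\end{pmatrix}\qquad(a\in\mathbb C,\ u\in U,\ w\in W).$$
By (6.3), $[R,R]\subset R\cap(eBe+e_0Be_0)=0$. Also $\operatorname{ad}k_0$ acts by $1$ on $u-u^*$ and by $-1$ on $w-w^*$. So $\iota$ is an isomorphism of Lie algebras.

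The three coordinates $(a,u,w)$ of $k_x$ are the values at $x$ of
$$\tfrac12(\chi-\chi^{-1}),\qquad \tfrac12(1+\chi^{-1})b,\qquad \tfrac12(1+\chi)c.$$
Hence $\iota(k_x)=\tau(p)\big(p-\tau(p)\big)$ for either lift $p$ of $\rho(x)$. Taking $\lambda=g\circ\iota^{-1}$ and $\mu=h\circ\iota^{-1}$, extended by zero on scalars, gives (f). This completes the proof of Theorem B. ∎

## 7. Proof of Corollary C

We may assume $f_5,f_6\neq0$. Fix a pair $(g,h)=(f_5^\epsilon,f_6^\delta)$ with both entries nonzero. Let $B$ be the quotient of $A$ by the largest ideal killed by both $g$ and $h$. The formula
$$\|a\|=\sup_{x,y\in G}\big(|g(xay)|+|h(xay)|\big)$$
defines a vector space norm on $B$ in which $G$ is bounded.

Bounded finite-dimensional representations are unitarizable. So if $B$ is locally finite-dimensional, the span in $B$ of each finitely generated subgroup is semisimple, and $B$ has no nonzero nilpotent ideal. A nilpotent extension of a locally finite-dimensional algebra is locally finite-dimensional. We conclude:

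$(*)$ *If $g,h$ kill a power of an ideal $\mathfrak i$, and $A/\mathfrak i$ is locally finite-dimensional, then they kill $\mathfrak i$.*

We now show that $g$, $h$ and some potential are coefficients of a finite-dimensional representation. Interchange $g$ and $h$ if necessary to apply Theorem B.

In cases (1), (a) and (b), both functions kill $(I\cap J)^5$. The algebra $A/I=\mathbb C[G/G^2]$ is locally finite-dimensional. So is $A/J$, where every $k\circ l$ is a scalar. By $(*)$, $g$ kills $K\cap J$, and hence all of $J$. So $g$ itself is a potential. Every element of $B$ satisfies a quadratic equation, so its semisimple subalgebras have dimension at most $4$. Hence $\dim B\le4$.

In cases (c), (d) and (e), the potentials constructed above are coefficients of finite-dimensional representations.

Any other odd pair satisfies (6.4). By $(*)$ and oddness, it consists of coefficients of $\sigma$. So it has type (e), with the representation $\sigma\oplus1$.

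Thus $g$, $h$ and a potential $F$ factor through a finite-dimensional $*$-quotient $B'$ of $A$, which maps onto the semisimple algebra $B$. By Taft's theorem [9], the radical of a finite-dimensional complex algebra with involution has a complementary subalgebra preserved by the involution. So $B'\to B$ has a multiplicative linear section commuting with $*$. Composing $F$ with this section gives a potential that factors through $B$.

Do this for each of the at most four pairs. Let $C$ be the closure of the image of $G$ in the product of the algebras $B$. It is a compact Lie group. By Proposition 1, the given solution differs by a homogeneous solution from the pullback of a continuous solution on $C$. The theorem of An and Yang quoted in §1, applied to $C$, finishes the proof. ∎
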